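\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=480pt,textheight=650pt,centering]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Lb}{\boldsymbol{\Lambda}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\pair}[1]{\langle #1\rangle}

\title{Optimal estimates for Gaussian integration\\ on normed algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
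We find the optimal form of the estimates for Gaussian integration in the
$T_\phi$ semi-norm of Brydges and Slade. Their main estimate enlarges the
weight of the semi-norm from $h$ to $h+\ell$, where $\ell^2$ bounds the fermion
covariance. We replace $h+\ell$ by an explicit, strictly smaller function, and
prove that this function is best possible for all $h$ and $\ell$. We also remove
the positivity and finite-range assumptions, and determine the smoothness and
decay that are needed without them. In dimension $d$, the fermion covariance
needs $\lceil d/4\rceil$ additional derivatives and square-summable decay. The
boson covariance needs one additional derivative, instead of $d$, and summable
decay. Finally, we show that no norm on fermion covariances gives a condition
that is both necessary and sufficient up to constants.
\end{abstract}

\section{Introduction}

The analysis of a renormalisation group step requires a norm in which both
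products and Gaussian convolutions can be estimated. For lattice theories with
boson and fermion fields, Brydges and Slade \cite{BS} introduced the $T_\phi$
semi-norm, which underlies the method developed in, e.g., \cite{BBS,Park}. Their
main integration estimate \cite[Proposition~3.19]{BS} is
\begin{equation}\label{e:BS}
  \|\Ex\theta F\|_{T_\phi(w)}\le \Ex_{C_b}\|F\|_{T_{\phi+\xi}(w+w')},
\end{equation}
where the weight $w'$ bounds the fermion covariance and its discrete
derivatives. The boson expectation on the right-hand side is then controlled by
a regulator \cite[Proposition~3.20]{BS}.

These estimates have three costs. The weight grows from $w$ to $w+w'$. The
fermion covariance must be positive, since the proof uses Gram's inequality. The
boson covariance must have $d$ more derivatives in each variable than the
semi-norm uses, and the proof also needs it to have finite range. In this paper,
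we determine how far each cost can be reduced. The main result is that, under
the hypothesis of \eqref{e:BS}, the optimal weight is $W(w,w')<w+w'$, for an
explicit function $W$ which interpolates between $w+0.634\ldots w'$ and
$(w^{4/3}+w'^{4/3})^{3/4}$.

The additive rule for the weight appears in \cite[Section~2.2]{SW}, and the same
binomial sum is used in \cite{KMS}. It comes from bounding each Pfaffian in
Wick's rule separately. The minimal hypothesis for that argument is the integral
bound of \cite{FKT}. Bounds on individual determinants which go beyond Gram's
inequality are proved for time-ordered covariances in \cite{PS}, with the sharp
constant in \cite{BP}; see \cite{OS} for a recent use. Our improvement comes from
estimating the whole sum of Pfaffians at once. To our knowledge, the additive
rule has not been improved before. For bosons, regulators are usually handled by
a Sobolev embedding, as in \cite{BS,ABKM,BPR}, and this costs more than $d/2$
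derivatives. We use standard Gaussian concentration and chaining instead.

Definitions are collected in Section~\ref{sec:def}, and all results are stated in
Section~\ref{sec:results}. The proofs occupy
Sections~\ref{sec:upper}--\ref{sec:reg}, and do not rely on the estimates of
\cite{BS}.

\section{Gaussian integration and the $T_\phi$ semi-norm}
\label{sec:def}

\subsection{Fields and the algebra $\Ncal$}

Let $\Lambda=\Z^d/(mR\Z^d)$, with integers $R\ge2$ and $m\ge1$. This torus is
partitioned into $m^d$ cubes of side $R$, called \emph{blocks}. Each of the label
sets $\Lb_b,\Lb_f$ is a disjoint union of finitely many copies of $\Lambda$, one
for each field component. The boson field is $\phi\in\R^{\Lb_b}$, and the fermion
field $(\psi_z)_{z\in\Lb_f}$ consists of anticommuting generators. For a finite
sequence $y=(y_1,\ldots,y_n)$, we write $y!=n!$ and
$\psi^y=\psi_{y_1}\cdots\psi_{y_n}$. The algebra $\Ncal$ consists of the sums
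$F=\sum_y\frac1{y!}F_y(\phi)\psi^y$, where the complex coefficients $F_y$ are
antisymmetric in $y$ and have $p_\Ncal$ continuous derivatives in $\phi$.

Let $C_b$ be a real positive semi-definite matrix on $\Lb_b$, and let $\Ex_{C_b}$
be the expectation for a centred Gaussian field $\xi$ with this covariance. Let
$C_f$ be any complex antisymmetric matrix on $\Lb_f$. The Gaussian convolution is
the linear map given by Wick's rule,
\begin{equation}\label{e:wick}
  \Ex\theta\big(f\psi^y\big)
  =\big(\Ex_{C_b}f(\phi+\xi)\big)
  \sum_{S\subset[n]}\sgn(S)\,\Pf\big(C_{f;y_i,y_j}\big)_{i,j\in S}\;\psi^{y_{S^c}}.
\end{equation}
Here $[n]=\{1,\ldots,n\}$, $y_{S^c}$ is the subsequence indexed by the complement
of $S$, and $\sgn(S)$ is the sign of the permutation that moves $S$ to the end.
The Pfaffian is $1$ for $S=\varnothing$ and $0$ for $|S|$ odd. (Our $C_f$ differs
by a sign from that of \cite{BS}, which affects no estimate.) We always assume
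that $F$ permits differentiation under $\Ex_{C_b}$.

In the \emph{conjugate} setting there are two fermion components
$\bar\psi,\psi$. The $\bar\psi\psi$ block of $C_f$ is a matrix $K$ on $\Lambda$,
and the $\psi\psi$ and $\bar\psi\bar\psi$ blocks vanish. The nonzero Pfaffians
are then the minors of $K$, up to sign.

\subsection{Test functions and the semi-norm}

For a unit lattice vector $e$, let $\nabla^ef_z=f_{z+e}-f_z$, and let
$\nabla^\alpha$ denote a product of $|\alpha|$ such operators. Fix $p_\Phi\ge0$.
Let $\Ical_b$ and $\Ical_f$ be the sets of pairs $a=(\alpha,z)$ with
$|\alpha|\le p_\Phi$ and with $z$ in $\Lb_b$ and $\Lb_f$, respectively. Each $a$
defines the linear functionals $\nabla^af=(\nabla^\alpha f)_z$ and
$\hat\nabla^a=R^{|\alpha|}\nabla^a$. A \emph{weight} is a positive function $w$ on
$\Ical_b\sqcup\Ical_f$. For $h>0$, the \emph{standard weight}
$w_a=hR^{-|\alpha|}$ is denoted simply by $h$.

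A \emph{test function} $g_{x,y}$ is a complex function of a boson sequence $x$, of
length at most $p_\Ncal$, and a fermion sequence $y$. Its norm
$\|g\|_{\Phi(w)}$ is the supremum of
$|(\nabla^{a_1}\otimes\cdots\otimes\nabla^{a_n})g|/\prod_iw_{a_i}$, with one
functional acting on each argument. With
$F_{x,y}=\partial_{\phi_{x_1}}\cdots\partial_{\phi_{x_p}}F_y$, the semi-norm is
\begin{equation}
  \|F\|_{T_\phi(w)}=\sup_{\|g\|_{\Phi(w)}\le1}|\pair{F,g}_\phi|,
  \qquad
  \pair{F,g}_\phi=\sum_{x,y}\frac1{x!\,y!}F_{x,y}(\phi)g_{x,y}.
\end{equation}
In \cite{BS} the sequences are ordered by species, and symmetrisation shows that
this gives the same semi-norm. We may also restrict to $g$ antisymmetric in $y$,
since antisymmetrisation preserves the pairing and does not increase the norm.
For such $g$,
\begin{equation}\label{e:mono}
  \pair{(\nabla^{a_1}\psi)\cdots(\nabla^{a_n}\psi),g}_\phi
  =(\nabla^{a_1}\otimes\cdots\otimes\nabla^{a_n})g,
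\end{equation}
so this monomial has semi-norm at most $\prod_iw_{a_i}$.

\subsection{Measures of the size of a covariance}

For a covariance $C$, let $C_{aa'}=(\nabla^a\otimes\nabla^{a'})C$ and
$\hat C_{aa'}=(\hat\nabla^a\otimes\hat\nabla^{a'})C$. A subscript $S$ denotes a
principal submatrix, and $S,T$ a general submatrix.

\begin{defn}
Let $w':\Ical_f\to[0,\infty)$.
\\
(a) We call $w'$ a \emph{Gram weight} for $C_f$ if
$C_{f;aa'}=\pair{u_a,v_{a'}}$ for vectors in a Hilbert space with
$\|u_a\|,\|v_a\|\le w'_a$.
\\
(b) We call $w'$ a \emph{Pfaffian weight} for $C_f$ if
$|\Pf C_{f;S}|\le\prod_{a\in S}w'_a$ for all $S\subset\Ical_f$.
\end{defn}

By Gram's inequality, every Gram weight is a Pfaffian weight. The hypothesis of
\eqref{e:BS} is that $K$ is real symmetric and positive, with
$\|K\|_{\Phi(w')}\le1$. Then $K_{aa'}=\pair{f_a,f_{a'}}$ with real vectors
$\|f_a\|\le w'_a$. We take $u=v=(f_a,0)$ for the row $\bar\psi$ and the column
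$\psi$, and $u=-v=(0,f_a)$ for the row $\psi$ and the column $\bar\psi$. This
shows that $w'$ is a Gram weight.

The standard weight $\ell$ is a Pfaffian weight exactly when $D(C_f)\le\ell^2$,
where
\begin{equation}
  D(C_f)=\max_{S\ne\varnothing}|\det\hat C_{f;S}|^{1/|S|}.
\end{equation}
For a matrix $A$, we write $\delta(A)=\max_{|S|=|T|\ge1}|\det A_{S,T}|^{1/|S|}$.
In the conjugate setting, $D(C_f)=\delta(\hat K)$.

Next, we measure smoothness and decay. Let $s\ge0$ be an integer. For blocks
$B,B'$, let $|C|_s(B,B')$ be the maximum of
$R^{|\alpha|+|\alpha'|}|\nabla^\alpha_z\nabla^{\alpha'}_{z'}C_{z,z'}|$ over
$z\in B$, $z'\in B'$, all components, and $|\alpha|,|\alpha'|\le p_\Phi+s$. For
$q\in[1,\infty]$, let
\begin{equation}
  \|C\|_{s,q}=\max_B\Big(\sum_{B'}|C|_s(B,B')^q\Big)^{1/q},
\end{equation}
with a maximum over $B'$ when $q=\infty$. The norms $\|C\|_{\Phi(\ell)}$ and
$\|C\|_{\Phi^+(\ell)}$ of \cite{BS} are $\ell^{-2}\|C\|_{0,\infty}$ and
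$\ell^{-2}\|C\|_{d,\infty}$. For covariances of range $O(R)$, all values of $q$
give equivalent norms.

We write $c$ for positive constants which may change from line to line. Unless
stated otherwise, they depend only on $d$, $p_\Phi$, $s$ and the number of field
components. In particular, they do not depend on $R$ or $m$.

\section{Norm estimates for Gaussian integration}
\label{sec:results}

\subsection{The optimal weight}

Let $\omega(\lambda)=\log(1+\lambda^2)$ for $\lambda\ge0$. The ratio
$\omega(\lambda)/\lambda$ attains its maximum $c_0=0.8047\ldots$ at
$\lambda_0=1.980\ldots$. The least concave majorant $\hat\omega$ of $\omega$ equals
$c_0\lambda$ for $\lambda\le\lambda_0$ and $\omega(\lambda)$ for
$\lambda\ge\lambda_0$. For $h>0$ and $\ell\ge0$, we define
\begin{equation}\label{e:W}
  W(h,\ell)=h\,\inf_{t>0}\;(1+t)^{1/2}
  \exp\Big[\frac14\,\hat\omega\Big(\frac{\ell^2}{h^2t}\Big)\Big].
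\end{equation}
Since $\hat\omega(\lambda)<2\log(1+\lambda)$ for $\lambda>0$, the choice $t=\ell/h$
shows that $W(h,\ell)<h+\ell$ whenever $\ell>0$. In Section~\ref{sec:W}, we
evaluate the infimum as
\begin{equation}\label{e:Wexplicit}
  W(h,\ell)=
  \begin{cases}
  (h^{4/3}+\ell^{4/3})^{3/4} & \text{if } \ell\ge\lambda_0^{3/2}h,\\[2pt]
  h\,\big((1+t)e^{t/(1+t)}\big)^{1/2},\ \text{ with }
  \dfrac{t^2}{1+t}=\dfrac{c_0\ell^2}{2h^2},\ t\ge0, & \text{otherwise}.
  \end{cases}
\end{equation}
For example, $W(h,h)=1.723\ldots h$, and
$W(h,\ell)=h+(c_0/2)^{1/2}\ell+O(\ell^2/h)$ as $\ell/h\to0$.

\begin{theorem}\label{thm:main}
Let $w$ be a weight, and let $\tilde w=w$ on $\Ical_b$. The estimate
\begin{equation}\label{e:main}
  \|\Ex\theta F\|_{T_\phi(w)}\le\Ex_{C_b}\|F\|_{T_{\phi+\xi}(\tilde w)}
  \qquad(F\in\Ncal)
\end{equation}
holds in each of the following cases:
\\
(i) $w'$ is a Gram weight for $C_f$, and $\tilde w_a=W(w_a,w'_a)$ on $\Ical_f$;
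\\
(ii) $w'$ is a Pfaffian weight for $C_f$, and $\tilde w_a=w_a+w'_a$ on $\Ical_f$.
\\
Conversely, if \eqref{e:main} holds for some $\tilde w$, then $\tilde w$ is a
Pfaffian weight for $C_f$.
\end{theorem}

Part~(i) strictly improves \eqref{e:BS}, under a weaker hypothesis. Part~(ii) is
the classical argument \cite{SW,FKT,BS}, and is included for comparison. That the
boson weight need not grow is observed after \cite[Lemma~6.4]{BS}. The proof
leaves boson labels untouched, so it applies equally to the complex boson
coordinates of \cite{BS}.

The next theorem shows that both weights are optimal, even for finite-range
covariances, and even if a constant factor is allowed in \eqref{e:main}.

\begin{theorem}\label{thm:sharp}
Fix $d$, $p_\Phi$ and $h,\ell,\tilde h,M>0$. In each of the following cases there
are an $R$, a real conjugate covariance $K$ supported on a single block, and a
purely fermionic $F$, such that
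$\|\Ex\theta F\|_{T_0(h)}>M\|F\|_{T_0(\tilde h)}$:
\\
(i) $\tilde h<W(h,\ell)$, and $K$ is required to be positive semi-definite with
$\|K\|_{\Phi(\ell)}\le1$;
\\
(ii) $\tilde h<h+\ell$, and $\ell$ is required to be a Pfaffian weight.
\end{theorem}

In particular, the rule $\tilde h=(h^2+\ell^2)^{1/2}$ suggested by addition of
variances is false. Also, no argument that uses only a uniform bound on the
individual Pfaffians can give Theorem~\ref{thm:main}(i). Optimality here refers
to the classes of covariances stated. Our extremal examples are not translation
invariant, and a particular covariance may admit a smaller weight.

\subsection{Fermion covariances without positivity}

By Theorem~\ref{thm:main}, the size of the weight needed in \eqref{e:main} is
governed by $D(C_f)$. The following theorem says exactly when smoothness and
decay control this quantity.

\begin{theorem}\label{thm:smooth}
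There is a constant $c$ such that
\begin{equation}\label{e:smooth}
  D(C_f)\le c\,\|C_f\|_{s,q}
\end{equation}
for all $R$, $m$ and all complex antisymmetric $C_f$, if and only if $s\ge d/4$
and $q\le2$.
\end{theorem}

Thus, for $d\le4$, one additional derivative and square-summable decay replace
positivity. The proof of \cite[Lemma~6.4]{BS} uses only that $w'$ is a Pfaffian
weight, so the other inequalities of \cite[Proposition~3.19]{BS} extend to these
covariances too. Subtraction of nearby rows in a determinant goes back to
Fredholm \cite{Fred}, and is used in field theory as a form of the Pauli
principle \cite{IM}. Square-summable decay appears through Hadamard's inequality
in \cite{Dim}. The point of Theorem~\ref{thm:smooth} is the exact range of
$(s,q)$, including the endpoint, uniformly in $R$.

It would be most convenient to have a norm on covariances that is comparable to
$D$. There is none.

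\begin{theorem}\label{thm:convex}
Let $N$ be a power of $2$, and suppose that $\Lambda$ contains $N$ points at
mutual distance greater than $2p_\Phi$. Then some convex combination of real
conjugate covariances with $D\le1$ has $D\ge c\log N$, where $c$ is universal.
\end{theorem}

Consequently, if a norm obeys $c_1\|C_f\|\le D(C_f)\le c_2\|C_f\|$, then
$c_2/c_1\ge c\log|\Lambda|$. For real conjugate covariances this order is exact.
Indeed, the squared optimal Gram constant $\gamma_2$ is a norm, and every real
matrix of rank $r\ge1$ obeys
$\delta(A)\le\gamma_2(A)\le c(1+\log r)\delta(A)$ \cite{MNT}. An analogue of
Theorem~\ref{thm:convex} for hereditary discrepancy is noted in \cite{MNT}.

\subsection{The fluctuation-field regulator}

For a block $B$, let $B^\Box$ be its small set neighbourhood \cite{BS}. We use
only that $B^\Box$ contains $B$ and lies within distance $2^dR$ of it. Let
$\|\phi\|_{\Phi(B^\Box,\ell)}$ be the infimum of $\|\phi-f\|_{\Phi(\ell)}$ over
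fields $f$ that vanish on $B^\Box$. For $X\subset\Lambda$, the regulator of
\cite[Definition~3.14]{BS} is
\begin{equation}
  G(X,\phi)=\exp\sum_BR^{-d}|X\cap B|\;\|\phi\|^2_{\Phi(B^\Box,\ell)}.
\end{equation}

\begin{theorem}\label{thm:reg}
(i) There is a constant $c$ such that, with
\[
  \sigma^2=c\ell^{-2}\|C_b\|_{0,1},\qquad
  \mu=c\ell^{-2}\min\big\{\|C_b\|_{1,\infty},\ \|C_b\|_{0,\infty}\log R\big\},
\]
for all $X\subset\Lambda$ and all $t\ge0$ with $2t\sigma^2<1$,
\begin{equation}\label{e:reg}
  \Ex_{C_b}G^t(X,\xi)\le\exp\Big[\frac{t\mu}{1-2t\sigma^2}\,R^{-d}|X|\Big].
\end{equation}
(ii) Let $\alpha_G>1$. There is a $c(\alpha_G)>0$, independent of $R$ and $m$,
such that $t\|C_b\|_{s,q}\le c(\alpha_G)\ell^2$ implies
$\Ex_{C_b}G^t(X,\xi)\le\alpha_G^{R^{-d}|X|}$, if and only if $s\ge1$ and $q=1$.
\end{theorem}

Proposition~3.20 of \cite{BS} is the case $s=d$, for covariances of range $O(R)$.
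The range assumption is not written in that statement, but it is used in the
proof of \cite[Lemma~6.8]{BS}, and part~(ii) shows that decay is necessary.

The theorems combine as follows. Suppose that $\|C_f\|_{\lceil d/4\rceil,2}$ and
$\|C_b\|_{1,1}$ are at most $c\ell^2$ with $c$ small, and that
$\|F\|_{T_\phi(h+\ell)}\le G(X,\phi)$ for all $\phi$. Since
$G(X,\phi+\xi)\le G^2(X,\phi)G^2(X,\xi)$, we obtain
\begin{equation}
  \|\Ex\theta F\|_{T_\phi(h)}\le2^{R^{-d}|X|}\,G^2(X,\phi).
\end{equation}

\section{The main integration estimate}
\label{sec:upper}

In this section, we prove \eqref{e:Wexplicit} and Theorem~\ref{thm:main}.

\subsection{The function $W$}
\label{sec:W}

Let $\tau=\ell^2/h^2>0$. Given $t>0$, we set
\begin{equation}\label{e:params}
  \lambda=\tau/t,\qquad\bar\lambda=\max\{\lambda,\lambda_0\},\qquad
  \rho=\lambda/\bar\lambda .
\end{equation}
Since $c_0=\omega'(\lambda_0)$, we have $\hat\omega(\lambda)=\rho\,\omega(\bar\lambda)$
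and $\frac12\lambda\hat\omega'(\lambda)=\rho\bar\lambda^2/(1+\bar\lambda^2)$. The
derivative of $\log(1+t)+\frac12\hat\omega(\tau/t)$ with respect to $\log t$ is
$\frac t{1+t}-\frac12\lambda\hat\omega'(\lambda)$, which increases from $-1$ to
$1$. The infimum in \eqref{e:W} is therefore attained at the unique $t$ with
\begin{equation}\label{e:crit}
  \frac t{1+t}=\rho\,\frac{\bar\lambda^2}{1+\bar\lambda^2}.
\end{equation}
If $\tau\ge\lambda_0^3$, the solution is $\lambda=\tau^{1/3}$, $t=\lambda^2$.
Otherwise $\lambda<\lambda_0$, and \eqref{e:crit} reads $t/(1+t)=c_0\tau/(2t)$.
Substitution in \eqref{e:W} gives \eqref{e:Wexplicit}.

\subsection{An inequality for sums of Pfaffians}

\begin{lemma}\label{lem:pf}
Let $M$ be an antisymmetric $n\times n$ matrix with $M_{ij}=\pair{u_i,v_j}$ and
$\|u_i\|,\|v_i\|\le\ell_i$. For all $h_1,\ldots,h_n>0$,
\begin{equation}
  \sum_{S\subset[n]}|\Pf M_S|\prod_{i\notin S}h_i\le\prod_{i=1}^nW(h_i,\ell_i).
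\end{equation}
\end{lemma}

\begin{proof}
Fix $t_1,\ldots,t_n>0$, and let $A_{ij}=M_{ij}/(h_ih_j\sqrt{t_it_j})$. By the
Cauchy--Schwarz inequality, the left-hand side is
\begin{equation}\label{e:cs}
  \Big(\prod_ih_i\Big)\sum_S|\Pf A_S|\prod_{i\in S}t_i^{1/2}
  \le\Big(\prod_ih_i(1+t_i)^{1/2}\Big)\Big(\sum_S|\Pf A_S|^2\Big)^{1/2}.
\end{equation}

We first evaluate the last sum. In the exterior algebra of $\C^n$, let
$\beta=\sum_{i<j}A_{ij}e_i\wedge e_j$. Then $e^\beta=\sum_S(\Pf A_S)e_S$, and the
monomials $e_S$ are orthonormal. By the normal form for antisymmetric matrices
under unitary congruence \cite{Youla}, there is an orthonormal basis $(e'_k)$ in
which $\beta=\sum_ks_k\,e'_{2k-1}\wedge e'_{2k}$. The nonzero singular values of
$A$ are the $s_k$, each taken twice. Therefore
\begin{equation}\label{e:pfsum}
  \sum_S|\Pf A_S|^2=\|e^\beta\|^2=\prod_k(1+s_k^2)=\det(1+A^*A)^{1/2}.
\end{equation}

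Now $A=U^*V$, where $U$ and $V$ have columns $u_i/(h_i\sqrt{t_i})$ and
$v_i/(h_i\sqrt{t_i})$ in a Hilbert space which we may take to be
finite-dimensional. Let $P=UU^*$ and $Q=VV^*$, and let $\wedge P,\wedge Q$ be the
induced operators on its exterior algebra. The Cauchy--Schwarz inequality for the
trace gives
\begin{equation}
  \det(1+A^*A)=\det(1+PQ)=\Tr\big[(\wedge P)(\wedge Q)\big]
  \le\det(1+P^2)^{1/2}\det(1+Q^2)^{1/2}.
\end{equation}
The matrices $P$ and $U^*U$ have the same nonzero eigenvalues. Since $\hat\omega$
is concave and increasing, Jensen's inequality for each diagonal entry gives
\begin{equation}
  \log\det(1+P^2)=\Tr\omega(U^*U)\le\Tr\hat\omega(U^*U)
  \le\sum_i\hat\omega\big((U^*U)_{ii}\big)
  \le\sum_i\hat\omega\Big(\frac{\ell_i^2}{h_i^2t_i}\Big).
\end{equation}
The same bound holds for $Q$. With \eqref{e:pfsum}, the last factor in
\eqref{e:cs} is at most $\prod_i\exp[\frac14\hat\omega(\ell_i^2/(h_i^2t_i))]$. We
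now take the infimum over each $t_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As in \cite{BS}, we move the expectation onto the test function. Let $g$ be
antisymmetric in its fermion arguments, with $\|g\|_{\Phi(w)}\le1$. For $y$ of
length $n$, let
\begin{equation}
  g^*_{x,y}=\sum_{S\subset[n]}\sgn(S)\,\Pf\big(C_{f;y_i,y_j}\big)_{i,j\in S}\;
  g_{x,y_{S^c}}.
\end{equation}
By \eqref{e:wick} and \eqref{e:mono},
$\pair{\Ex\theta F,g}_\phi=\Ex_{C_b}\pair{F,g^*}_{\phi+\xi}$. It therefore suffices
to show that $\|g^*\|_{\Phi(\tilde w)}\le1$.

We apply functionals $\nabla^{a_1},\ldots,\nabla^{a_n}$ to the fermion arguments
of $g^*$, and arbitrary functionals from $\Ical_b$ to its boson arguments. Each
$y_i$ with $i\in S$ occurs exactly once in each term of the Pfaffian, so the
Pfaffian becomes $\Pf M_S$, where $M_{ij}=C_{f;a_ia_j}$. The modulus of the result
is thus at most the product of the boson weights, multiplied by
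\begin{equation}
  \sum_{S\subset[n]}|\Pf M_S|\prod_{i\notin S}w_{a_i}.
\end{equation}
In case~(i), this is at most $\prod_iW(w_{a_i},w'_{a_i})$ by Lemma~\ref{lem:pf}.
In case~(ii), it is at most $\prod_i(w_{a_i}+w'_{a_i})$, since $\Pf M_S=0$ when
$M_S$ has a repeated index. This proves \eqref{e:main}.

For the converse, take $F=\prod_{a\in S}\nabla^a\psi$. The right-hand side of
\eqref{e:main} is at most $\prod_{a\in S}\tilde w_a$. The left-hand side is at
least the modulus of the constant term of $\Ex\theta F$, which is
$|\Pf C_{f;S}|$.
\end{proof}

\section{Optimality of the weights}
\label{sec:lower}

In this section, we prove Theorem~\ref{thm:sharp}. Constants and asymptotic
estimates here may depend on $h$, $\ell$ and a small parameter $\epsilon>0$. For a
square matrix $A$ of size $n$, let
\begin{equation}
  \Sigma(A)=\sum_{|S|=|T|}|\det A_{S,T}|\,h^{2(n-|S|)}.
\end{equation}

\subsection{Matrices as covariances}

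Let $z_1,\ldots,z_N\in\Lambda$ be at mutual distance greater than $2p_\Phi$. Let
$\chi_i$ be the positive multiple of the indicator function of $z_i$ for which
$\max_a|\hat\nabla^a\chi_i|=1$. For a real $N\times N$ matrix $A$, we define the
conjugate covariance $K[A]=\sum_{i,j}A_{ij}\,\chi_i\otimes\chi_j$.

\begin{lemma}\label{lem:embed}
The covariance $K[A]$ is positive semi-definite if $A$ is. It obeys
$\|K[A]\|_{\Phi(\ell)}=\ell^{-2}\max|A_{ij}|$, and $D=\delta(A)$. For
$I,J\subset[N]$ with $|I|=|J|=n$, there is a purely fermionic $F$ such that
\begin{equation}
  \|F\|_{T_0(\tilde h)}\le\tilde h^{2n},\qquad
  \|\Ex\theta F\|_{T_0(h)}\ge\Sigma(A_{I,J}).
\end{equation}
\end{lemma}

\begin{proof}
For each $a$, at most one of the numbers $\hat\nabla^a\chi_i$ is nonzero, and its
modulus is at most $1$. For each $i$ there is a functional $L_i=\pm\hat\nabla^a$
with $L_i\chi_j=\1_{i=j}$. Hence $\hat K[A]$ arises from $A$ by repeating rows and
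columns and multiplying them by numbers in $[-1,1]$, and it contains $A$ up to
such signs. This proves the assertions about $K[A]$.

Let $\eta_1,\ldots,\eta_{2n}$ list the elements $L_i\bar\psi$ ($i\in I$) and
$L_j\psi$ ($j\in J$), and let $\chi'_1,\ldots,\chi'_{2n}$ be the corresponding
functions on $\Lb_f$. Let $F=\eta_1\cdots\eta_{2n}$. The bound on $F$ follows from
\eqref{e:mono}. By Wick's rule, $\Ex\theta F=\sum_{U\subset[2n]}F^U\eta^U$, where
the coefficients $F^U$ are, up to sign, the minors of $A_{I,J}$ on the labels
outside $U$. Choose antisymmetric $\gamma_{k_1,\ldots,k_j}$, of modulus at most
$h^j$, such that $F^U\gamma_U=|F^U|h^{|U|}$ when $U$ is listed in increasing order.
The test function
$g=\sum\gamma_{k_1,\ldots,k_j}\chi'_{k_1}\otimes\cdots\otimes\chi'_{k_j}$ has
$\|g\|_{\Phi(h)}\le1$, because each product of functionals sees at most one term.
By \eqref{e:mono}, $\pair{\Ex\theta F,g}_0=\Sigma(A_{I,J})$.
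\end{proof}

\subsection{Minors of random matrices}

We write $(r)_k=r(r-1)\cdots(r-k+1)$. A Gaussian matrix is one with independent
standard real Gaussian entries.

\begin{lemma}\label{lem:gauss}
Let $Z_k=|\det G_1^TG_2|$, where $G_1,G_2$ are independent $r\times k$ Gaussian
matrices and $k\le r$. Let $m_k=(r)_k\,k!$. For every integer $\nu\ge1$,
\begin{equation}
  \Ex Z_k^2=m_k,\qquad\Ex Z_k\ge\frac{\sqrt{m_k}}{r+1},\qquad
  \Ex Z_k^{2\nu}\le\big[(r+2\nu)_k\,(k+2\nu)_k\big]^\nu.
\end{equation}
\end{lemma}

\begin{proof}
Given $G_2$, the matrix $G_1^TG_2$ has the law of $G_3(G_2^TG_2)^{1/2}$, with $G_3$
a $k\times k$ Gaussian matrix. By Gram--Schmidt orthogonalisation, $Z_k$ has the
law of a product of $2k$ independent chi variables, with $r-i$ and $k-i$ degrees
of freedom for $0\le i<k$. A chi variable $Y_j$ with $j$ degrees of freedom obeys
$\Ex Y_j^{2\nu}=j(j+2)\cdots(j+2\nu-2)$, which gives the first and third claims.
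Also, $\Ex Y_j\,\Ex Y_{j+1}=j$, so $\Ex Y_j\ge\sqrt j\sqrt{j/(j+1)}$. The product
of the factors $\sqrt{j/(j+1)}$ telescopes, and this gives the second claim.
\end{proof}

\begin{lemma}\label{lem:lowgram}
Let $h_1<W(h,\ell)$ be positive. For all large $n$, there are real vectors
$u_i,v_j$ ($i,j\in[n]$) of norm at most $\ell$ such that $A=(\pair{u_i,v_j})$ obeys
$\Sigma(A)\ge h_1^{2n}$.
\end{lemma}

\begin{proof}
Let $t$ solve \eqref{e:crit}, with the notation \eqref{e:params}, and let
$\kappa=t/(1+t)$. Then $0<\kappa<\rho\le1$. Set $k=\lfloor\kappa n\rfloor$ and
$r=\lfloor\rho n\rfloor$. Let $U,V$ consist of the first $r$ rows of two
independent Haar-distributed orthogonal $n\times n$ matrices, and let
\[
  Y=\sum_{|S|=|T|=k}|\det(U^TV)_{S,T}|,\qquad Y_*=\binom nk\binom rk^{1/2}.
\]
The matrix $U^TV$ has $r$ singular values equal to $1$, and the others vanish. The
squares of its $k\times k$ minors therefore sum to $\binom rk$, and $Y\le Y_*$.

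Each of these minors has the law of $\det Q_1^T\Pi Q_2$, where $Q_1,Q_2$ are
independent uniform orthonormal $k$-frames in $\R^n$, and $\Pi$ projects onto the
first $r$ coordinates. An $n\times k$ Gaussian matrix has polar decomposition
$Q_iP_i$, with $P_i$ independent of $Q_i$, and
$\Ex\det P_i\le(\Ex\det P_i^2)^{1/2}=(n)_k^{1/2}$. Hence, by
Lemma~\ref{lem:gauss},
\[
  \Ex|\det Q_1^T\Pi Q_2|=\frac{\Ex Z_k}{(\Ex\det P_1)^2}
  \ge\frac{\sqrt{(r)_k\,k!}}{(r+1)(n)_k}
  =\frac1{r+1}\binom rk^{1/2}\binom nk^{-1}.
\]
Thus $\Ex Y\ge Y_*/(r+1)$. Since $Y\le Y_*$, the event $Y\ge Y_*/(2r+2)$ has
probability at least $1/(2r+2)$.

Each column of $U$ or $V$ consists of $r$ coordinates of a uniform unit vector in
$\R^n$. Its squared norm exceeds $(1+\epsilon)r/n$ with probability at most
$e^{-cn}$. For large $n$, there is therefore a realisation with $Y\ge Y_*/(2r+2)$
in which no column exceeds this bound. Let $u_i,v_j$ be its columns multiplied by
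$\ell\,(n/((1+\epsilon)r))^{1/2}$. Then
\[
  \Sigma(A)\ge\frac{Y_*}{2r+2}\Big(\frac{n\tau}{(1+\epsilon)r}\Big)^kh^{2n}.
\]
With $\Ecal(x)=-x\log x-(1-x)\log(1-x)$, Stirling's formula gives
\begin{equation}\label{e:rate}
  \frac1n\log\frac{\Sigma(A)}{h^{2n}}\ge
  \Ecal(\kappa)+\frac\rho2\,\Ecal\Big(\frac\kappa\rho\Big)
  +\kappa\log\frac\tau\rho-\epsilon-o(1).
\end{equation}
By \eqref{e:params}--\eqref{e:crit},
\[
  \Ecal(\kappa)=\log(1+t)-\kappa\log t,\qquad
  \frac\rho2\,\Ecal\Big(\frac\kappa\rho\Big)
  =\frac\rho2\,\omega(\bar\lambda)-\kappa\log\bar\lambda,\qquad
  \frac\tau\rho=t\bar\lambda .
\]
The first three terms on the right-hand side of \eqref{e:rate} thus sum to
$\log(1+t)+\frac12\hat\omega(\lambda)$, which is $2\log(W(h,\ell)/h)$. The claim
follows if $\epsilon$ is small enough.
\end{proof}

\begin{lemma}\label{lem:lowpf}
Let $h_1<h+\ell$ be positive. For arbitrarily large $n$, there is a real
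$n\times n$ matrix $A$ with $\delta(A)\le\ell^2$ and $\Sigma(A)\ge h_1^{2n}$.
\end{lemma}

\begin{proof}
Let $r$ be large, and let $m_*=\max_{1\le k\le r}m_k^{1/k}$ be attained at $k_*$.
Since $m_r\ge(r/e)^{2r}$ and $m_k\le(rk)^k$, we have $m_*\ge(r/e)^2$ and
$k_*\ge r/e^2$. Let $n=\lceil k_*(h+\ell)/\ell\rceil$, which is of order $r$. Let
$A_0=G_1^TG_2$, with independent $r\times n$ Gaussian matrices $G_1,G_2$. Its
minors of size $k\le r$ have the law of $Z_k$ in modulus, and larger minors
vanish.

Let $\nu=\lceil\sqrt r\rceil$. We claim that, for large $r$,
\begin{equation}\label{e:momclaim}
  (r+2\nu)_k\,(k+2\nu)_k\le(1+\epsilon)^km_*^k\qquad(1\le k\le r).
\end{equation}
For $k\le r/e^3$, the left-hand side is at most
$[(r+2\nu)(k+2\nu)]^k\le(r/e)^{2k}$. For $k>r/e^3$, it is at most
$\binom{r+2\nu}{2\nu}^2m_k$, and $\binom{r+2\nu}{2\nu}=e^{o(r)}$. This proves
\eqref{e:momclaim}. By Lemma~\ref{lem:gauss} and Markov's inequality,
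$Z_k^2>(1+\epsilon)^{2k}m_*^k$ has probability at most $(1+\epsilon)^{-k\nu}$. A
union bound now shows that $\delta(A_0)\le(1+\epsilon)\sqrt{m_*}$, except on an
event of probability at most $\sum_{k\ge1}n^{2k}(1+\epsilon)^{-k\nu}$. This sum
decays faster than any power of $r$.

Let $Y$ be the average modulus of the minors of $A_0$ of size $k_*$. By
Lemma~\ref{lem:gauss}, $\Ex Y\ge m_*^{k_*/2}/(r+1)$ and $\Ex Y^2\le m_*^{k_*}$. By
the Paley--Zygmund inequality, $Y\ge m_*^{k_*/2}/(2r+2)$ with probability at least
$(2r+2)^{-2}$. For large $r$, some realisation has both properties. For it,
$A=\ell^2A_0/((1+\epsilon)\sqrt{m_*})$ obeys $\delta(A)\le\ell^2$ and
\[
  \Sigma(A)\ge\frac{(1+\epsilon)^{-n}}{2r+2}
  \Big[\binom n{k_*}\ell^{k_*}h^{n-k_*}\Big]^2
  =(1+\epsilon)^{-n}(h+\ell)^{2n}e^{o(n)},
\]
since $k_*/n\to\ell/(h+\ell)$. The claim follows if $\epsilon$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
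Choose $h_1$ strictly between $\tilde h$ and $W(h,\ell)$ in case~(i), and strictly
between $\tilde h$ and $h+\ell$ in case~(ii). In case~(i), we apply
Lemma~\ref{lem:embed} to the Gram matrix of the $2n$ vectors of
Lemma~\ref{lem:lowgram}, with $I$ indexing the $u_i$ and $J$ the $v_j$. In
case~(ii), we apply it to the matrix of Lemma~\ref{lem:lowpf}. In both cases the
ratio of the two semi-norms is at least $(h_1/\tilde h)^{2n}$, which exceeds $M$
for large $n$. We then take $R$ so large that the points $z_i$ fit in one block.
\end{proof}

\section{Pfaffian bounds without positivity}

In this section, we prove Theorems~\ref{thm:smooth} and \ref{thm:convex}.

\subsection{Smoothness and decay}

\begin{lemma}\label{lem:pauli}
Let $s\ge1$. For any $k$ distinct points $z_1,\ldots,z_k$ of a block $B$, there is
a real $k\times k$ matrix $L$ with $|\det L|\ge c^k(k!)^{s/d}$ such that, for every
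$f:\Lambda\to\C$ and every $i$,
\begin{equation}\label{e:pauli}
  \Big|\sum_jL_{ij}f_{z_j}\Big|\le\|f\|,\qquad\text{where }\
  \|f\|=\max_{z\in B,\,|\alpha|\le s}R^{|\alpha|}|\nabla^\alpha f_z|.
\end{equation}
\end{lemma}

\begin{proof}
We identify $B$ with the lattice points of $[0,R)^d$. Let $n_0$ be the dimension
of the space of polynomials of degree less than $s$. We remove the points one at a
time. When $i$ points remain, we name one of them $z_i$, and construct a
functional $L'_if=f_{z_i}+\sum_{j<i}L'_{ij}f_{z_j}$ such that
\begin{equation}\label{e:Lprime}
  |L'_if|\le c\,i^{-s/d}\|f\|.
\end{equation}
If $i\le n_0$, we take any point and set $L_i'f=f_{z_i}$.

If $i>n_0$, we cut $[0,R)^d$ into $b^d$ congruent half-open cubes, with
$b=\lfloor((i-1)/n_0)^{1/d}\rfloor$. Some cube $Q$ contains $n_0+1$ of the
remaining points. A nontrivial combination of the evaluations at these points
annihilates all polynomials of degree less than $s$. We normalise it so that a
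coefficient of largest modulus equals $1$. This defines $z_i$ and $L_i'$.

Let $P$ be the polynomial of degree less than $s$ whose forward differences of
order less than $s$ agree with those of $f$ at the lowest lattice point of $Q$.
The differences of order $s$ of $f-P$ are those of $f$. Summation along monotone
paths in $Q$, repeated $s$ times, gives $|f-P|\le(dR/b)^sR^{-s}\|f\|$ on $Q$. Hence
$|L_i'f|\le(n_0+1)(d/b)^s\|f\|$, which proves \eqref{e:Lprime}.

After this relabelling, $L'$ is triangular with unit diagonal. We obtain $L$ by
dividing its $i^{\rm th}$ row by $c\,i^{-s/d}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
For sufficiency, we may take $q=2$ and $s\ge d/4$. Let $S\subset\Ical_f$ with
$|S|=n$. We partition $S$ into cells, putting two pairs $(\alpha,z)$ in the same
cell if they have the same $\alpha$, the same component and the same block. A cell
$\gamma$ has size $k_\gamma$ and block $B_\gamma$, and each block carries at most
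$c$ cells. Let $L_\gamma$ be the matrix of Lemma~\ref{lem:pauli} for the points of
$\gamma$, and let
\[
  L=\bigoplus_\gamma k_\gamma^{-1/4}L_\gamma,\qquad A=L\,\hat C_{f;S}\,L^T.
\]
Since $s/d\ge1/4$ and $k!\ge(k/e)^k$, we have $|\det L|\ge c^n$.

We apply \eqref{e:pauli} in the first variable of $C_f$ and then in the second.
This bounds the entries of $A$ in the cells $\gamma,\gamma'$ by
$(k_\gamma k_{\gamma'})^{-1/4}|C_f|_s(B_\gamma,B_{\gamma'})$. Since $|C_f|_s$ is
symmetric, the Hilbert--Schmidt norm obeys
\[
  \|A\|_{\rm HS}^2
  \le\sum_{\gamma,\gamma'}(k_\gamma k_{\gamma'})^{1/2}|C_f|_s(B_\gamma,B_{\gamma'})^2
  \le\sum_\gamma k_\gamma\sum_{\gamma'}|C_f|_s(B_\gamma,B_{\gamma'})^2
  \le cn\|C_f\|_{s,2}^2.
\]
The inequality of arithmetic and geometric means for the squared singular values
gives $|\det A|^{1/n}\le c\|C_f\|_{s,2}$. With the bound on $\det L$, this proves
\eqref{e:smooth}.

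For necessity, let $H$ be a symmetric Hadamard matrix whose size $N$ is a power of
$2$. We use the covariance $K[H]$, with points at mutual distance greater than
$2(p_\Phi+s)$. By Lemma~\ref{lem:embed}, $D\ge|\det H|^{1/N}=N^{1/2}$. The nonzero
value of $\chi_i$ is at most $R^{-p_\Phi}$, so $R^{|\alpha|}|\nabla^\alpha\chi_i|\le cR^s$
for $|\alpha|\le p_\Phi+s$.

Suppose that $s<d/4$. For large $R$ we can place $N\ge cR^d$ points in one block.
Then $\|C_f\|_{s,q}\le cR^{2s}$ and $D\ge cR^{d/2}$, so \eqref{e:smooth} fails as
$R\to\infty$. Suppose instead that $q>2$. We fix $R=2$ and take $m$ large. Then
$\|C_f\|_{s,q}\le cN^{1/q}$, so \eqref{e:smooth} fails as $N\to\infty$.
\end{proof}

\subsection{Failure of convexity}

The argument exploits the link between minors and weak-$\ell^1$ bounds on singular
values, which is known from \cite{Pisier,MNT}.

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
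The map $A\mapsto K[A]$ is linear, so by Lemma~\ref{lem:embed} it suffices to prove
the statement for $N\times N$ matrices and $\delta$. Let $N=2^J$.

We first show that $A=\sum_{j=0}^J2^{-j/2}M_j$ obeys $\delta(A)\le16e$, whenever
each $M_j$ has rank at most $2^j$ and entries in $[-1,1]$. Consider a $k\times k$
submatrix of $A$, with singular values $s_1\ge s_2\ge\cdots$, and let $i\ge0$. The
terms with $j<i$ have total rank at most $2^i-1$. The sum of the other terms has
Hilbert--Schmidt norm at most $4k2^{-i/2}$, so its singular value of index $2^i$
is at most $4k2^{-i}$. By Weyl's inequality, $s_{2^{i+1}-1}\le4k2^{-i}$. It follows
that $s_n\le16k/n$ for every $n$. The determinant is therefore at most
$(16k)^k/k!\le(16e)^k$ in modulus.

Now let $H$ be an $N\times N$ Hadamard matrix, and let $(\zeta_x)_{x\in[N]}$ be
independent uniform signs. For each $j$, we divide the rows into $2^j$ groups of
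size $n_j=N2^{-j}$, and write $x'\sim_jx$ if $x,x'$ lie in the same group. With
$\sgn0=0$, let
\[
  (M_j)_{xy}=\zeta_x\,\sgn\Big(\sum_{x'\sim_jx}\zeta_{x'}H_{x'y}\Big).
\]
Rows in one group agree up to sign, so $M_j$ has rank at most $2^j$. Thus every
realisation of $A$ has $\delta(A)\le16e$.

For fixed $y$, the products $\zeta_{x'}H_{x'y}$ are independent uniform signs. If
$Z$ denotes a sum of $n_j$ such signs, symmetry gives
$\Ex M_j=n_j^{-1}(\Ex|Z|)H$. Since $\Ex Z^4\le3n_j^2$, H\"older's inequality gives
$\Ex|Z|\ge(n_j/3)^{1/2}$. Therefore $\Ex A=bH$ with $b\ge(J+1)(3N)^{-1/2}$, and
$\delta(\Ex A)\ge(J+1)/\sqrt3$. Division by $16e$ completes the proof.
\end{proof}

\section{Expectation of the fluctuation-field regulator}
\label{sec:reg}

In this section, we prove Theorem~\ref{thm:reg}. By scaling, we may take $\ell=1$.
The first lemma is a known consequence of the logarithmic Sobolev inequality
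\cite{AMS}, and we include its short proof. The second uses Dudley's chaining
method \cite{Dudley}.

\begin{lemma}\label{lem:herbst}
Let $v$ be a standard Gaussian vector, and let $f\ge0$ have Lipschitz constant at
most $\sigma$. If $0\le2t\sigma^2<1$, then
$\Ex e^{tf(v)^2}\le\exp[t\,\Ex f(v)^2/(1-2t\sigma^2)]$.
\end{lemma}

\begin{proof}
By truncation and monotone convergence, we may assume that $f$ is bounded. The
Gaussian logarithmic Sobolev inequality \cite{Gross} states that
$\Ex u^2\log u^2-\Ex u^2\log\Ex u^2\le2\Ex|\nabla u|^2$. We take $u=e^{tf^2/2}$ and
write $\Psi(t)=\log\Ex e^{tf^2}$. This gives $t\Psi'-\Psi\le2t^2\sigma^2\Psi'$,
which says that $(t^{-1}-2\sigma^2)\Psi(t)$ is non-increasing. Its limit as
$t\downarrow0$ is $\Ex f^2$.
\end{proof}

Let $M_B(\phi)$ be the maximum of $|\hat\nabla^a\phi|$ over $a=(\alpha,z)\in\Ical_b$
with $z\in B$.

\begin{lemma}\label{lem:chain}
For every block $B$,
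$\Ex_{C_b}M_B(\xi)^2\le c\min\{\|C_b\|_{1,\infty},\|C_b\|_{0,\infty}\log R\}$.
\end{lemma}

\begin{proof}
The maximum of the squares of $n\ge2$ centred Gaussian variables, each of variance
at most $V$, has expectation at most $cV\log n$. This gives the second bound.

For the first, it suffices to fix $\alpha$ and a component, and to consider
$\zeta_z=R^{|\alpha|}\nabla^\alpha\xi_z$ on $B=\{0,\ldots,R-1\}^d$. Let
$V=\|C_b\|_{1,\infty}$. Then $\zeta_0$ has variance at most $V$, and
$\zeta_z-\zeta_{z'}$ has variance at most $V(|z-z'|_1/R)^2$. Let $2^{J-1}<R\le2^J$,
and let $\pi_j$ round each coordinate down to a multiple of $2^j$. Then
\[
  \zeta_z=\zeta_0+\sum_{j=0}^{J-1}(\zeta_{\pi_jz}-\zeta_{\pi_{j+1}z}).
\]
As $z$ varies, the $j^{\rm th}$ term ranges over at most $2^{d(J-j)}$ variables,
each of variance at most $cV4^{j-J}$. Its maximum modulus therefore has $L^2$ norm
at most $cV^{1/2}2^{j-J}(J-j)^{1/2}$. The sum over $j$ is at most $cV^{1/2}$.
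\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
(i) Choose a function $\chi$ which equals $1$ on $B^\Box$, vanishes beyond distance
$cR$ from $B$, and obeys $|\nabla^\alpha\chi|\le cR^{-|\alpha|}$ for
$|\alpha|\le p_\Phi$. If $m$ is large, we rescale a fixed smooth function, and
otherwise we take $\chi=1$. The discrete Leibniz rule gives
\begin{equation}\label{e:cutoff}
  \|\phi\|^2_{\Phi(B^\Box,1)}\le\|\chi\phi\|^2_{\Phi(1)}
  \le c\sum_{B':\,{\rm dist}(B,B')\le cR}M_{B'}(\phi)^2.
\end{equation}
We write $\xi=C_b^{1/2}v$ with $v$ standard Gaussian, and let
$f(v)=(\log G(X,C_b^{1/2}v))^{1/2}$. This is a semi-norm in $v$. By
\eqref{e:cutoff} and Lemma~\ref{lem:chain}, $\Ex f^2\le\mu R^{-d}|X|$.

To bound the Lipschitz constant of $f$, fix $v$, and for each $B$ choose an index
$a(B)$ that attains $M_B(C_b^{1/2}v)$. Let $Tu=(\hat\nabla^{a(B)}C_b^{1/2}u)_B$. By
\eqref{e:cutoff}, $f(v)^2\le c|Tv|^2$. The symmetric matrix $TT^*$ has entries
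$\hat C_{b;a(B)a(B')}$, so its absolute row sums, and hence its operator norm, are
at most $\|C_b\|_{0,1}$. Thus $f(v)\le\sigma|v|$ for all $v$. Now \eqref{e:reg}
follows from Lemma~\ref{lem:herbst}.

(ii) If $s\ge1$ and $q=1$, then $\sigma^2$ and $\mu$ are at most $c\|C_b\|_{s,q}$,
and the claim follows from (i). For the converse we take $t=1$ and let
$\epsilon>0$ be arbitrarily small.

Suppose that $s=0$. Let $C_b$ be $\epsilon R^{-2p_\Phi}$ times the identity, so
that $\|C_b\|_{0,q}\le c\epsilon$ for every $q$. For large $R$, a block $B$ contains
$cR^d$ disjoint segments of $p_\Phi+1$ points in a direction $e$. On these
segments, the variables $(R\nabla^e)^{p_\Phi}\xi$ are independent, with variance at
least $\epsilon$. They are unchanged when we subtract a field that vanishes on
$B^\Box$. Hence $\Ex_{C_b}\|\xi\|^2_{\Phi(B^\Box,1)}\ge c\epsilon\log R$. By Jensen's
inequality, $\Ex_{C_b}G(B,\xi)\ge R^{c\epsilon}$, which is unbounded in $R$.

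Suppose that $q>1$. Let $N=m^d$, and let one component of $\xi$ be constant in
space, equal to a Gaussian variable $\zeta$ of variance $\epsilon N^{-1/q}$, with
the other components zero. Then $\|C_b\|_{s,q}=\epsilon$ for every $s$, and
$G(\Lambda,\xi)\ge e^{N\zeta^2}$. The expectation is infinite once
$2\epsilon N^{1-1/q}\ge1$.
\end{proof}

\end{document}
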